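\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[Lifting problem with coefficients in a subgroup]{Lifting problem for universal quadratic forms with coefficients in an arbitrary subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a totally real cubic or biquadratic field, and let $A$ be an additive subgroup of $\oo_K$ containing $1$. Apart from finitely many explicitly bounded exceptions, we show that $K$ has a universal quadratic form with coefficients in $A$ if and only if $K/\q(A)$ is unramified. The case $A=\z$ is a theorem of Kim and Lee. We also show that every totally real number field has a universal form with at most one irrational coefficient, and that universality lifts along only finitely many quadratic extensions of real quadratic fields of class number $1$.
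\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over the ring of integers $\oo_K$ of a totally real number field $K$ is \emph{universal} if its values include all totally positive elements of $\oo_K$. Such forms exist over every $K$ by the work of Hsia, Kitaoka and Kneser \cite{HKK}, but their coefficients cannot be chosen freely. For instance, Siegel \cite{Sie} proved that a sum of squares can be universal only over $\q$ and $\q(\sqrt5)$. The lifting problem of Kala and Yatsyna \cite{KY} asks when all the coefficients can be taken in $\z$. They solved it for quadratic fields and found such a form over $\q(\zeta_7+\zeta_7^{-1})$. Kim and Lee then proved the following.

\begin{thm}[{\cite{KL}}]\label{thm:KL}
Among the totally real cubic and biquadratic fields, only $\q(\zeta_7+\zeta_7^{-1})$ has a universal form with coefficients in $\z$.
\end{thm}

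Kala and Yatsyna \cite[Theorem 1.2]{KY3} later showed that no quartic or quintic field has such a form. Kala, Kim and Lee \cite{KKL} replaced $\z$ by the ring of integers of a subfield $F$. Let us say that $K/F$ \emph{admits a lift} if some form with coefficients in $\oo_F$ is universal over $\oo_K$. We write $\Delta_F$ for the discriminant of $F$.

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{KKL}}]\label{thm:KKL}
Let $F$ be a totally real number field.
\begin{enumerate}
\item Only finitely many totally real extensions $K/F$ of a given degree admit a lift.
\item Let $e>1$ be squarefree, with $\Delta_{\q(\sqrt e)}$ coprime to $\Delta_F$. If $F(\sqrt e)/F$ admits a lift, then $e=5$. If in addition $F$ is quadratic, then $\Delta_F\le4076$.
\end{enumerate}
\end{thm}

They also computed the quadratic extensions admitting a lift when $F$ is a real quadratic field of class number $1$ with $\Delta_F\le200$, $\Delta_F\ne193$, and conjectured that no other real quadratic field of class number $1$ contributes to their list.

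In this paper we let the coefficients range over an arbitrary additive subgroup $A$ of $\oo_K$. An \emph{$A$-form} is a totally positive definite form $\sum_{i\le j}a_{ij}X_iX_j$ with all $a_{ij}\in A$. Our main theorem extends Theorem \ref{thm:KL} from $A=\z$ to every $A$ containing $\z$, and identifies ramification as the obstruction.

\begin{thm}\label{mainthm}
Let $K$ be a totally real cubic or biquadratic field, let $A$ be a subgroup of $\oo_K$ containing $1$, and put $F=\q(A)$. Exclude the pair $(K,F)=(\q(\zeta_7+\zeta_7^{-1}),\q)$ and the finitely many pairs in which $F$ is quadratic and $\Delta_K<25600\,\Delta_F$. Then there is an $A$-form that is universal over $\oo_K$ if and only if $K/F$ is unramified.
\end{thm}

Here the trivial extension counts as unramified. Thus over a cubic field every subgroup strictly containing $\z$ suffices. This is a case of the following theorem, which holds in all degrees.

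\begin{thm}\label{thm:one}
Let $K$ be a totally real number field.
\begin{enumerate}
\item For every $\theta\in\oo_K$ with $K=\q(\theta)$, there is a quadratic form $Q_0$ with coefficients in $\z$ such that
\[
\theta Y_0^2+Q_0(Y_0,Y_1,\ldots,Y_s)
\]
is totally positive definite and universal over $\oo_K$.
\item Let $A$ be a subgroup of $\oo_K$ containing $1$. There is an $A$-form universal over $\oo_K$ if and only if $K/\q(A)$ admits a lift.
\end{enumerate}
\end{thm}

In Theorem \ref{thm:cubic} we remove the condition $1\in A$ for cubic fields. The nonexistence part of Theorem \ref{mainthm} needs no assumption on class numbers or on coprimality, and it lowers the bound in Theorem \ref{thm:KKL}(2) to $\Delta_F<1024$. Its proof also applies to other fields.

\begin{thm}\label{thm:further}
\leavevmode
\begin{enumerate}
\item Let $K/F$ be a ramified totally real quadratic extension of a real quadratic field, whose relative discriminant has a totally positive generator. If $K/F$ admits a lift, then $\Delta_F<52900$. In particular, only finitely many quadratic extensions $K/F$ with $F$ real quadratic of class number $1$ admit a lift.
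\item For all but finitely many real multiquadratic fields $K$ of a given degree, every extension $K/F$ admitting a lift is unramified outside $2$. Hence the criterion of Theorem \ref{mainthm} holds for all but finitely many real multiquadratic fields of odd discriminant and given degree.
\end{enumerate}
\end{thm}

Part (1) reduces the conjecture of Kala, Kim and Lee to finitely many cases. We do not examine these cases, nor do we decide which of the pairs excluded from Theorem \ref{mainthm} admit a lift (some do, see Remark \ref{rmk:exception}). One would like to know whether, in each degree $[K:\q]$, only finitely many ramified extensions $K/F$ admit a lift. We are able to prove this only in the situations above.

Our strategy is as follows. For Theorem \ref{thm:one}, we observe that a form over $\oo_K$ is always represented by a positive definite form $S$ with \emph{real} coefficients. We approximate $S$, modulo integral forms, by $\theta_1\ell^2$, where $\theta_1$ is the least conjugate of $\theta$ and $\ell$ is an integral linear form. This is done by Weyl differencing over the integers that are small at all places but one. For the nonexistence results, a lift forces $\tr_{K/F}(\alpha)$ to lie within $2\sqrt{N_{K/F}(\alpha)}$ of the relative discriminant ideal, for every totally positive integer $\alpha$. We construct $\alpha$ so close to the boundary of the totally positive cone that this fails.

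Section \ref{sec:prelim} contains notation and two lemmas on lifts. Theorem \ref{thm:one} is proved in Section \ref{sec:one}. Sections \ref{sec:cubic} and \ref{sec:biquad} treat cubic and biquadratic fields, and Section \ref{sec:further} proves Theorem \ref{thm:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and terminologies}
All number fields are totally real. The embeddings of a field $K$ of degree $d$ are denoted by $\rho_1,\ldots,\rho_d$, and they act on polynomials through their coefficients. A quadratic form $Q$ over $K$ is \emph{totally positive definite} if every $\rho_j(Q)$ is positive definite. A form $P$ \emph{represents} a form $Q$ over $\oo_K$ if $Q$ is obtained from $P$ by substituting linear forms over $\oo_K$ for the variables. The set of totally positive integers of $K$ is $\oo_K^+$.

The relative discriminant of $K/F$ is denoted by $\dd$, and $K/F$ is \emph{unramified} if $\dd=\oo_F$. If $K/F$ is quadratic, then $\Delta_K=\Delta_F^2N(\dd)$, and we write $x\mapsto x'$ for the nontrivial automorphism of $K/F$.

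The results of \cite{KKL} are stated for $\oo_F$-lattices that need not be free. This gives the same notion of lift. Indeed, a totally positive definite lattice with Steinitz class $\mathfrak a$ becomes free after adding the orthogonal summand $\mathfrak a^{-1}$ with quadratic map $kx^2$, where $k$ is a positive rational integer in $\mathfrak a^2$.

\subsection{Some lemmas}
The first lemma is an application of the standard transfer of quadratic forms by the trace.

\begin{lem}\label{lem:unram}
Every unramified extension $K/F$ admits a lift.
\end{lem}
\begin{proof}
Let $Q$ be a universal form over $\oo_K$ in $n$ variables. Let $L$ be $\oo_K^n$, viewed as an $\oo_F$-lattice with the totally positive definite quadratic map $\tr_{K/F}\circ Q$. For an $F$-embedding $\sigma$ of $K$, define $m_\sigma$ on $\oo_K\otimes_{\oo_F}\oo_K$ by $m_\sigma(x\otimes y)=\sigma(x)y$. The quadratic map of $L\otimes_{\oo_F}\oo_K$ is $w\mapsto\sum_\sigma\sigma(Q)(m_\sigma w)$. Since $\oo_K$ is \'etale over $\oo_F$, there is an idempotent $\epsilon\in\oo_K\otimes_{\oo_F}\oo_K$ with $m_{\rm id}(\epsilon)=1$ and $m_\sigma(\epsilon)=0$ for $\sigma\neq{\rm id}$. For $v\in\oo_K^n$, the vector $\epsilon(v\otimes1)$ has value $Q(v)$. So $L\otimes\oo_K$ is universal.
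\end{proof}

The second lemma is a coordinate-free version of the necessary condition used in \cite[Section 4]{KKL}.

\begin{lem}\label{lem:necessary}
Let $K/F$ be a quadratic extension admitting a lift, and let $\alpha\in\oo_K^+$. Then there is $\omega\in\dd$ such that $|\alpha+\alpha'-\omega|\le2\sqrt{\alpha\alpha'}$ in every embedding of $F$.
\end{lem}
\begin{proof}
Write $\alpha=Q(v)$, where $Q$ is an $\oo_F$-form with bilinear form $B$, and put $\omega=Q(v-v')$. For $x,y\in\oo_K$, the element $(x-x')(y-y')$ of $F$ lies in $\dd$, because its square lies in $\dd^2$. Hence $\omega\in\dd$. Since $\alpha+\alpha'-\omega=2B(v,v')$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{When $K=\q(\theta)$: one irrational coefficient}\label{sec:one}

In this section $K=\q(\theta)$ has degree $d\ge2$ and $\theta\in\oo_K$. We put $\theta_j=\rho_j(\theta)$ and order the embeddings so that $\theta_1<\theta_j$ for all $j\ge2$.

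\begin{thm}\label{thm:embed}
Every $\oo_K$-form $Q$ in $n$ variables is represented over $\oo_K$ by a totally positive definite form $\theta Y_0^2+Q_0(Y_0,\ldots,Y_{nd})$, where $Q_0$ has coefficients in $\z$.
\end{thm}

Let $M\cong\oo_K^n$ be the module of linear forms over $\oo_K$ in $X_1,\ldots,X_n$. For $t\in M$, put $t_j=\rho_j(t)$, which we also regard as a vector in $\rr^n$, and put $t^*=(t_2,\ldots,t_d)$. The map $t\mapsto(t_1,t^*)$ makes $M$ a lattice in $\rr^s$, where $s=nd$. Fix a $\z$-basis $b=(b_1,\ldots,b_s)$ of $M$. For $t\in M$, let $\ell_t$ be the linear form over $\z$ in $Y_1,\ldots,Y_s$ with $\ell_t(b)=t$.

Let $\mathcal Q_\rr$ be the space of real quadratic forms in $Y_1,\ldots,Y_s$, with a fixed norm, and let $\mathcal Q_\z$ be the lattice of those with coefficients in $\z$. For $S\in\mathcal Q_\rr$, define a real quadratic form in $X_1,\ldots,X_n$ by
\[
\mu_j(S)=S(\rho_j(b_1),\ldots,\rho_j(b_s)).
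\]
Then $\mu_j(\ell_t^2)=t_j^2$, and $\mu_j(\rho_j(P))=\rho_j(P(b))$ for every form $P$ over $K$. The space $\rr^s$ is the direct sum of the images of the $d$ injective maps $\rho_j(b):\rr^n\to\rr^s$, and $\mu_j$ is restriction to the $j$th summand. Taking orthogonal sums, we see that
\begin{equation}\label{eq:orth}
\text{any $d$ positive definite forms are the $\mu_j(S)$ for a positive definite $S$.}
\end{equation}

\begin{lem}\label{lem:approx}
Let $R$ be any quadratic form in $X_1,\ldots,X_n$ over $\oo_K$, and let $S\in\mathcal Q_\rr$ satisfy $\mu_j(S)=\rho_j(R)$ for all $j$. For every $\varepsilon>0$, there are $Q_1\in\mathcal Q_\z$ and $t\in M$ such that
\[
(Q_1+\theta\ell_t^2)(b)=R\quad\text{and}\quad\|Q_1+\theta_1\ell_t^2-S\|<\varepsilon.
\]
\end{lem}

We first deduce the two theorems from this lemma.

\begin{proof}[Proof of Theorem \ref{thm:embed}]
By \eqref{eq:orth}, choose a positive definite $S$ with $\mu_j(S)=\rho_j(Q)$. Apply Lemma \ref{lem:approx} with $R=Q$ and with $\varepsilon$ so small that $Q_1+\theta_1\ell_t^2$ is positive definite. Then $P=Q_1+\theta\ell_t^2$ represents $Q$, and
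\begin{equation}\label{eq:conj}
\rho_j(P)=(Q_1+\theta_1\ell_t^2)+(\theta_j-\theta_1)\ell_t^2
\end{equation}
is positive definite for each $j$. The form $Q_1+\theta(\ell_t+Z)^2+kZ^2$ restricts to $P$ at $Z=0$, so it is totally positive definite for a large integer $k$. The change of variable $Y_0=\ell_t+Z$ gives the required shape.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Part (1) is clear for $K=\q$. Otherwise, apply Theorem \ref{thm:embed} to a universal form. In (2), put $F=\q(A)$. An $A$-form is an $\oo_F$-form, and there is nothing more to prove if $F=\q$. Suppose that $F\ne\q$ and that an $\oo_F$-form $Q$ is universal over $\oo_K$. The $\q$-span of $A$ lies in none of the finitely many proper subfields of $F$, so $F=\q(\theta)$ for some $\theta\in A$. By Theorem \ref{thm:embed} over $F$, some $(\z+\z\theta)$-form represents $Q$. This is an $A$-form universal over $\oo_K$.
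\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
It is enough to show the following.

\begin{claim}
For every $\varepsilon>0$ there are $Q_1\in\mathcal Q_\z$ and $t\in M$ with $\|Q_1+\theta_1\ell_t^2-S\|<\varepsilon$ and $|t^*|<\varepsilon$.
\end{claim}

Indeed, for $P=Q_1+\theta\ell_t^2$, the identity \eqref{eq:conj} gives
\[
\rho_j(P(b)-R)=\mu_j(Q_1+\theta_1\ell_t^2-S)+(\theta_j-\theta_1)t_j^2.
\]
This is $O(\varepsilon)$ for every $j$, since the last term vanishes for $j=1$. As $P(b)-R$ has coefficients in $\oo_K$, it is zero once $\varepsilon$ is small.

To prove the claim, write $e(x)=e^{2\pi ix}$. Fix a smooth compactly supported function $g\ge0$ on $\rr^n$ whose integral is the covolume of $M$. For every smooth compactly supported function $\psi$ on $\rr^{s-n}$, we have
\begin{equation}\label{eq:poisson}
\lim_{T\to\infty}T^{-n}\sum_{t\in M}g(t_1/T)\,\psi(t^*)=\int\psi .
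\end{equation}
This is the usual equidistribution of cut-and-project sets. It follows from Poisson summation and dominated convergence, because the dual lattice consists of the vectors with entries in the codifferent, and each nonzero such vector $\nu$ has $\nu_1\ne0$.

Let $f\ge0$ be smooth and compactly supported on $\rr^{s-n}$, with $\int f=1$. Put $w(t)=T^{-n}g(t_1/T)f(t^*)$. Let $m_{f,T}$ be the measure on the torus $\mathcal Q_\rr/\mathcal Q_\z$ obtained by placing mass $w(t)$ at $\theta_1\ell_t^2$ for each $t\in M$. The characters of the torus correspond to the linear functionals $\Lambda$ on $\mathcal Q_\rr$ that are integral on $\mathcal Q_\z$, and the Fourier coefficients of $m_{f,T}$ are
\[
I_T(\Lambda)=\sum_{t\in M}w(t)\,e\big(\theta_1\Lambda(\ell_t^2)\big).
\]
Call $\Lambda$ \emph{diagonal} if $\Lambda=\sum_j\lambda_j\circ\mu_j$ for some real linear functionals $\lambda_j$.

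\medskip
\noindent{\bf (Case 1)} $\Lambda$ is diagonal.

Every quadratic form $R_1$ in $X_1,\ldots,X_n$ over $\oo_K$ is a sum of products of two elements of $M$, so it equals $P_1(b)$ for some $P_1\in\mathcal Q_\z$. Hence $\sum_j\lambda_j(\rho_j(R_1))=\Lambda(P_1)\in\z$. Taking $R_1=R$ and $R_1=\theta t^2$, we obtain
\begin{equation}\label{eq:diag}
\Lambda(S)\in\z\quad\text{and}\quad\theta_1\Lambda(\ell_t^2)\equiv\sum_{j\ge2}(\theta_1-\theta_j)\lambda_j(t_j^2)\pmod\z .
\end{equation}
The last sum is a polynomial in $t^*$ vanishing at $0$. By \eqref{eq:poisson}, $I_T(\Lambda)$ converges as $T\to\infty$, and its limit tends to $1$ as the support of $f$ shrinks to $0$.

\medskip
\noindent{\bf (Case 2)} $\Lambda$ is not diagonal.

We show that $I_T(\Lambda)\to0$. The symmetric bilinear form $\langle h,t\rangle=\Lambda(\ell_h\ell_t)$ on $M$ is $\z$-valued, and it has a unique expression
\[
\langle h,t\rangle=\sum_{i,j=1}^dh_i^{\mathsf T}C_{ij}t_j
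\]
with $n\times n$ matrices $C_{ij}$ over the normal closure of $K$. By uniqueness, the Galois group permutes the $C_{ij}$ according to its transitive action on the indices. If $C_{1j}=0$ for all $j\ge2$, then $C_{ij}=0$ for all $i\ne j$. In that case $\Lambda(\ell_t^2)$ is a linear function of the forms $t_j^2=\mu_j(\ell_t^2)$, and $\Lambda$ is diagonal because the $\ell_t^2$ span $\mathcal Q_\rr$. Thus some $C_{1j}$ with $j\ge2$ has a nonzero row, say the $p$th.

For $h,t\in M$ we have, modulo $\z$,
\[
\theta_1\langle h,t\rangle\equiv\theta_1\langle h,t\rangle-\langle h,\theta t\rangle
=\sum_{i}\sum_{j\ge2}(\theta_1-\theta_j)h_i^{\mathsf T}C_{ij}t_j=:\xi(h)\cdot t^*.
\]
By Minkowski's theorem there is a nonzero $\eta\in\oo_K$ with $|\rho_j(\eta)|<1$ for all $j\ge2$, and then $|\rho_1(\eta)|>1$. For $h=\eta^kX_p$, we have $h^*\to0$ and $|\xi(h)|\to\infty$ as $k\to\infty$.

Fix an integer $J\ge2$ and such an $h$ with $J|h^*|\le1$. For $1\le a\le J$, the smoothness of $f$ and $g$ together with \eqref{eq:poisson} gives
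\[
\limsup_{T\to\infty}\sum_t|w(t+ah)-w(t)|\le CJ|h^*|,
\]
where $C$ is independent of $J$ and $h$. Up to this error, $I_T(\Lambda)$ therefore equals
\[
\sum_tw(t)\,\frac1J\sum_{a=1}^Je\big(\theta_1\langle t+ah,t+ah\rangle\big).
\]
Apply the Cauchy--Schwarz inequality and expand the square. The term indexed by $a_1,a_2$ is $e(2(a_1-a_2)\xi(h)\cdot t^*)$ times a constant of modulus $1$. So \eqref{eq:poisson} yields
\[
\limsup_{T\to\infty}|I_T(\Lambda)|\le CJ|h^*|+\Big(\frac1J+\max_{0<|a|<J}\big|\widehat f(2a\xi(h))\big|\Big)^{1/2}.
\]
Letting $k\to\infty$ and then $J\to\infty$ proves that $I_T(\Lambda)\to0$.

\medskip
By the two cases, $m_{f,T}$ converges weakly to a probability measure $m_f$ as $T\to\infty$. As the support of $f$ shrinks to $0$, the measures $m_f$ converge weakly to the Haar measure of the closed subgroup annihilated by all diagonal characters. By \eqref{eq:diag}, this subgroup contains the class of $S$. Hence any given open neighborhood of that class has positive $m_{f,T}$-measure when $f$ is supported close enough to $0$ and $T$ is large. This proves the claim and the lemma.
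\end{proof}

\section{When $d=3$: real cubic number field case}\label{sec:cubic}

The next theorem contains the cubic case of Theorem \ref{mainthm} and covers every subgroup of $\oo_K$.

\begin{thm}\label{thm:cubic}
Let $K$ be a totally real cubic field and let $A$ be a subgroup of $\oo_K$. There is an $A$-form universal over $\oo_K$ if and only if the following hold:
\begin{enumerate}
\item $A$ contains a totally positive element and generates the unit ideal;
\item $A$ has rank at least $2$, or $K=\q(\zeta_7+\zeta_7^{-1})$.
\end{enumerate}
\end{thm}

It rests on a lemma that is valid in every degree.

\begin{lem}\label{lem:general}
Let $K\ne\q$ be a totally real number field. Let $A$ be a subgroup of $\oo_K$ that contains a totally positive element and generates the unit ideal. If the quotients of nonzero elements of $A$ generate $K$, then every $\oo_K$-form is represented by an $A$-form.
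\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
A universal form has totally positive diagonal coefficients and represents $1$, so (1) is necessary. Assume (1). If $A$ has rank at least $2$, its quotients generate the cubic field $K$, and we apply Lemma \ref{lem:general} to a universal form. If $A$ has rank $1$, then $A=\z\gamma$ for a totally positive unit $\gamma$. Scaling by $\gamma$ preserves universality, so this case is Theorem \ref{thm:KL}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:general}]
Let $\gamma\in A$ be totally positive. The $\q$-span of $\gamma^{-1}A$ lies in no proper subfield of $K$, so there is $\theta\in\oo_K$ with $K=\q(\theta)$ and $\gamma\theta\in A$. We use the notation of Section \ref{sec:one}.

Since $A$ generates the unit ideal, a given $\oo_K$-form $Q$ can be written as a finite sum $\sum_la_lx_ly_l$ with $a_l\in A$ and $x_l,y_l\in M$. Put $m=N_{K/\q}(\gamma)$, and let $q(x,y)=mx^2+xy+my^2$, which is positive definite. Then
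\begin{equation}\label{eq:cong}
Q\equiv\sum_la_l\,q(x_l,y_l)\pmod\gamma .
\end{equation}
Let $r_l=\min_j\rho_j(a_l/\gamma)$, attained at $j=j_l$. The image of $m\oo_K$ under any $d-1$ of the embeddings is dense in $\rr^{d-1}$. So we may change $x_l$ and $y_l$ modulo $m$, preserving \eqref{eq:cong}, to make them as small as we like in every embedding other than $\rho_{j_l}$. Put
\[
P_1=\sum_la_l\,q(\ell_{x_l},\ell_{y_l}),\qquad S_1=\sum_lr_l\,q(\ell_{x_l},\ell_{y_l}),\qquad R=\frac{Q-P_1(b)}\gamma .
\]
The form $R$ has coefficients in $\oo_K$. Each form $E_j=\rho_j(P_1/\gamma)-S_1$ is positive semidefinite. Moreover, $\mu_j(E_j)$ is as small as we like, since the terms with $j_l=j$ vanish. Hence we may assume that all the forms
\[
\rho_j(R)+\mu_j(S_1)=\rho_j(Q/\gamma)-\mu_j(E_j)
\]
are positive definite. By \eqref{eq:orth}, they are the $\mu_j(S_0)$ for a positive definite $S_0$.

Apply Lemma \ref{lem:approx} to $R$ and $S=S_0-S_1$, and put $P=\gamma(Q_1+\theta\ell_t^2)+P_1$. This form has coefficients in $A$, and $P(b)=Q$. Finally,
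\[
\rho_j(P/\gamma)=(Q_1+\theta_1\ell_t^2+S_1)+(\theta_j-\theta_1)\ell_t^2+E_j
\]
is positive definite for small $\varepsilon$, because the first summand is within $\varepsilon$ of $S_0$.
\end{proof}

\section{Real biquadratic field case}\label{sec:biquad}

We begin with an inequality that will also be used in Section \ref{sec:further}. Let $K$ be a quadratic extension of a real quadratic field $F$ of discriminant $D$. Order the embeddings so that $\rho_1,\rho_2$ fix $\sqrt D$ and $\rho_3,\rho_4$ change its sign. Assume that $\dd=\delta\oo_F\ne\oo_F$ with $\delta$ totally positive. For $x\in K$, write
\[
x_i=\rho_i(x/\delta)\quad\text{and}\quad\varphi(x)=x_1+x_2-x_3-x_4 .
\]

\begin{lem}\label{lem:ineq}
We have $\varphi(\oo_K)=\frac{\sqrt D}q\z$ for an integer $q\ge2$ that divides every element of $\dd\cap\z$. Put $\kappa=\lfloor q/2\rfloor/q\in[\frac13,\frac12]$. If $K/F$ admits a lift, then every $\alpha\in\oo_K^+$ with $\varphi(\alpha)=\kappa\sqrt D$ satisfies
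\[
\kappa\sqrt D\le2\sqrt{\alpha_1\alpha_2}+2\sqrt{\alpha_3\alpha_4}.
\]
\end{lem}
\begin{proof}
Let $\mathfrak t=\tr_{K/F}(\oo_K)$. The ideal $\dd$ is generated by determinants of $2\times2$ matrices of traces, so $\dd\subseteq\mathfrak t^2$. As $\dd\ne\oo_F$, it follows that $\delta^{-1}\mathfrak t$ strictly contains $\oo_F$. Now
\[
\varphi(\oo_K)=\sqrt D\,\tr_{F/\q}\big(\delta^{-1}\mathfrak t/\sqrt D\big),
\]
and $\oo_F/\sqrt D$ is the codifferent of $F$, whose trace is $\z$. So $\varphi(\oo_K)$ strictly contains $\sqrt D\z$, with some finite index $q$. If $k\in\dd\cap\z$, then $k\delta^{-1}\mathfrak t\subseteq\oo_F$, and hence $q\mid k$.

Take $\omega$ as in Lemma \ref{lem:necessary}. The two conjugates of $(\alpha+\alpha'-\omega)/\delta$ have absolute values at most $2\sqrt{\alpha_1\alpha_2}$ and $2\sqrt{\alpha_3\alpha_4}$. Since $\omega/\delta\in\oo_F$, their difference lies in $\varphi(\alpha)+\sqrt D\z$, so its absolute value is at least $\kappa\sqrt D$.
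\end{proof}

Now let $K$ be biquadratic. Let $F_1$ and $F_2$ be the quadratic subfields on which $\rho_2=\rho_4$ and $\rho_2=\rho_3$, respectively, and let $D_1,D_2$ be their discriminants. The conductor-discriminant formula gives $\Delta_K=DD_1D_2$. Put
\[
P=\sqrt{D_1D_2}\quad\text{and}\quad E=1+\sqrt{D_1}+\sqrt{D_2}.
\]

\begin{lem}\label{lem:round}
Let $h\ge0$ be a value of $\rho_1+\rho_2-\rho_3-\rho_4$ on $\oo_K$. Then this value is taken at some $\alpha\in\oo_K^+$ with
\[
\rho_1(\alpha)\rho_2(\alpha)\le h+E\quad\text{and}\quad\rho_3(\alpha)\rho_4(\alpha)\le P+E .
\]
\end{lem}
\begin{proof}
Start with any $\alpha\in\oo_K$ giving the value $h$, and write $a_i=\rho_i(\alpha)$. Adding an element of $\oo_{F_1}$ preserves $h$ and $a_4-a_2$, and shifts $a_3-a_2$ by an arbitrary multiple of $\sqrt{D_1}$. Similarly, adding an element of $\oo_{F_2}$ preserves $h$ and $a_3-a_2$, and shifts $a_4-a_2$ by an arbitrary multiple of $\sqrt{D_2}$. After also adding a rational integer, we may thus assume that
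\[
0\le a_3-a_2<\sqrt{D_1},\qquad0\le a_4-a_2<\sqrt{D_2},\qquad0<a_2\le1 .
\]
Then $a_1=h+a_3+a_4-a_2$ lies in $(0,h+E]$, and $a_3a_4\le(1+\sqrt{D_1})(1+\sqrt{D_2})=P+E$.
\end{proof}

\begin{thm}\label{thm:biquad}
Let $K$ be a real biquadratic field and let $F$ be a quadratic subfield. If $K/F$ is ramified and admits a lift, then $\Delta_K<25600\,\Delta_F$.
\end{thm}
\begin{proof}
The integer $N(\dd)=D_1D_2/D$ is a square, say $c^2$ with $c>0$. As $K/\q$ is Galois, $\dd$ equals its conjugate ideal. So $\dd^2=c^2\oo_F$, and we may take $\delta=c$. Note that $c\sqrt D=P$. Lemma \ref{lem:ineq}, together with Lemma \ref{lem:round} for $h=\kappa P$, gives
\[
\kappa P\le2\sqrt{\kappa P+E}+2\sqrt{P+E}.
\]
Since $D_1,D_2\ge5$, we have $E\le1+\sqrt5+P/\sqrt5$. Suppose that $P\ge160$. Then $E\le0.468P$, and $\kappa\ge\frac13$ yields
\[
\sqrt P\le6\Big(\sqrt{\tfrac13+0.468}+\sqrt{1.468}\Big)<12.645<\sqrt{160},
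\]
a contradiction. Hence $\Delta_K/\Delta_F=P^2<25600$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The excluded pairs are finite in number, since $D_1$ and $D_2$ determine $K$ and $F$. By Theorem \ref{thm:one}(2), we have to decide whether $K/F$ admits a lift. If $K/F$ is unramified, it does by Lemma \ref{lem:unram}. If it is ramified, it does not, by Theorem \ref{thm:KL} when $F=\q$ and by Theorem \ref{thm:biquad} when $F$ is quadratic.
\end{proof}

\begin{rmk}\label{rmk:exception}
There are infinitely many proper unramified extensions in Theorem \ref{mainthm}, such as $\q(\sqrt p,\sqrt q)/\q(\sqrt{pq})$ for distinct primes $p\equiv q\equiv1\pmod4$.

Some biquadratic exceptions are unavoidable. In $K=\q(\sqrt2,\sqrt5)$, every element of $2\oo_K^+$ is a sum $z_1^2+\cdots+z_7^2$ with $z_i\in\oo_K$, by \cite[Theorem 1.1]{KY3} and \cite[Corollary 3.3]{KY}. Necessarily $\sqrt2$ divides $z_1+\cdots+z_7$. Hence the $\z[\sqrt2]$-form
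\[
\tfrac12\big((\sqrt2Y_1-Y_2-\cdots-Y_7)^2+Y_2^2+\cdots+Y_7^2\big)
\]
is universal over $\oo_K$, although $K/\q(\sqrt2)$ is ramified.
\end{rmk}

\section{Other quartic fields and multiquadratic fields}\label{sec:further}

\begin{proof}[Proof of Theorem \ref{thm:further}(1)]
We keep the notation of Lemma \ref{lem:ineq} and replace Lemma \ref{lem:round} by an argument from the geometry of numbers. Put $N=N(\dd)$ and $r=\sqrt D$. A ramified dyadic prime divides $\dd$ at least twice, so $N\ge3$. Let $g$ be the largest rational integer dividing $\delta$. Then $N/g\in\dd$, and so $qg\le N$.

For $x\in\oo_K$, put $u=x_3-x_2$ and $v=x_4-x_2$. In the coordinates $(\varphi,u,v,x_2)$, the lattice $\oo_K$ has covolume $\sqrt{\Delta_K}/N^2=DN^{-3/2}$. Its elements with $\varphi=u=v=0$ form $\z\delta/g$. Hence
\[
\Gamma=\{(u,v):x\in\oo_K,\ \varphi(x)=0\}
\]
is a lattice in $\rr^2$ of covolume $V=qgrN^{-3/2}\le rN^{-1/2}$. If $x$ gives a nonzero point of $\Gamma$, then $x\notin F$, so $(x-x')^2$ is a nonzero element of $\dd$. Taking its norm, we obtain
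\[
|u^2-v^2|=|x_1-x_2|\,|x_3-x_4|\ge N^{-1/2}.
\]
Let $(u_0,v_0)$ be a shortest nonzero vector of $\Gamma$ for the maximum norm, and let $\lambda$ be its length. The last inequality and Minkowski's theorem give $N^{-1/4}\le\lambda\le\sqrt V$. After exchanging $\rho_3,\rho_4$ and changing the sign if necessary, we have $u_0=\lambda$.

Take $\alpha\in\oo_K$ with $\varphi(\alpha)=\kappa r$. We modify it by elements of the kernel of $\varphi$. The function $v-v_0u/\lambda$ maps $\Gamma$ onto $(V/\lambda)\z$. So we can move its value at $\alpha$ into $[0,V/\lambda)$ if $v_0\ge0$, and into $[\lambda,\lambda+V/\lambda)$ if $v_0<0$. Next we shift by multiples of $(u_0,v_0)$, and finally by multiples of $\delta$, to obtain
\[
0\le\alpha_3-\alpha_2<\lambda,\qquad0\le\alpha_4-\alpha_2<\lambda+V/\lambda,\qquad0<\alpha_2\le1 .
\]
Since $\alpha_1=\kappa r+\alpha_3+\alpha_4-\alpha_2$, the element $\alpha$ is totally positive. With $W=1+2\lambda+V/\lambda$, we have
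\[
\alpha_1\alpha_2\le\kappa r+W\quad\text{and}\quad\alpha_3\alpha_4\le W+\lambda^2+V\le W+2V .
\]
Suppose that $r\ge230$. As $3^{-1/4}<0.76$, we get $W\le1+1.52\sqrt r+0.76r\le0.87r$ and $W+2V\le2.03r$. Lemma \ref{lem:ineq} now gives
\[
\sqrt r\le6\Big(\sqrt{\tfrac13+0.87}+\sqrt{2.03}\Big)<15.14<\sqrt{230},
\]
a contradiction. Therefore $D<230^2=52900$.

If $F$ has class number $1$, then every totally real quadratic extension $K/F$ is ramified. Also $\oo_K=\oo_F[y]$ for some $y$, so $\dd$ has the totally positive generator $(y-y')^2$. Thus only finitely many $F$ occur, and each gives finitely many $K$ by Theorem \ref{thm:KKL}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:further}(2)]
By Theorem \ref{thm:KKL}(1), we may assume that $[K:\q]=2n\ge4$. Implied constants below depend only on $n$. Suppose that $K/F$ admits a lift and is ramified above an odd prime. The inertia group of that prime in $\operatorname{Gal}(K/\q)$ is generated by an involution $\sigma$, which fixes $F$. Enlarging $F$, we may assume that it is the fixed field of $\sigma$. Let $c\ge3$ be the product of the odd primes with inertia group $\langle\sigma\rangle$. The odd part of $\dd$ is $c\oo_F$, so $N(\dd)\ll c^n$.

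Choose quadratic subfields $F_0\subseteq F$ and $F_1\not\subseteq F$ of $K$. Let $F_2$ be the third quadratic subfield of $F_0F_1$, and put $D_i=\Delta_{F_i}$ and $P=\sqrt{D_1D_2}$. As $c$ divides $D_1$ and $D_2$ and is coprime to $D_0$, we have $c\sqrt{D_0}\le P$. Choose $0<k<c$ with $2nk\equiv(c-1)/2\pmod c$. Apply Lemma \ref{lem:round} to $F_0F_1/F_0$ and to the value $h=4k\sqrt{D_0}$, which is taken at $k\sqrt{D_0}$. We obtain $\alpha\in\oo_K^+$ such that the two conjugates of $\alpha+\alpha'\in F_0$ differ by $h$, and both conjugates of $\alpha\alpha'$ are $\ll P$.

By Lemma \ref{lem:necessary}, there is $\omega\in c\oo_F$ such that all conjugates of $\alpha+\alpha'-\omega$ are $\ll\sqrt P$. On the other hand, the two conjugates of
\[
\tr_{F/F_0}(\alpha+\alpha'-\omega)\in\tfrac n2(\alpha+\alpha')+c\oo_{F_0}
\]
differ by an element of $(2nk+c\z)\sqrt{D_0}$, hence by at least $c\sqrt{D_0}/3$. This shows that $c^2D_0\ll\sqrt{D_1D_2}$.

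Take the geometric mean over all choices of $F_0$ and $F_1$. The discriminants of the $n-1$ quadratic subfields of $F$ have product $\Delta_F$. Those of the other $n$ quadratic subfields of $K$ have product $\Delta_K/\Delta_F=\Delta_FN(\dd)$. Hence
\[
c^2\Delta_F^{1/(n-1)}\ll\big(\Delta_FN(\dd)\big)^{1/n}\ll c\,\Delta_F^{1/n}.
\]
So $c$ and $\Delta_F$ are bounded, and therefore so is $\Delta_K$. The last assertion of the theorem follows from Theorem \ref{thm:one}(2) and Lemma \ref{lem:unram}.
\end{proof}

\end{document}
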